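\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\RS}{{\cal R}}
\newcommand{\MM}{{\cal M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Kundt Spacetimes of Weyl Type I\\ in the Gauss--Bonnet and Lovelock Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Einstein's theory, every vacuum Kundt spacetime is algebraically special, and its metric is at most quadratic in the affine parameter. In the Gauss--Bonnet gravity, this is known for Kundt metrics without gyratonic terms, unless the coupling constants are tuned. We derive the field equations of the complete Kundt class in any Lovelock theory, and show that both properties hold whenever a certain transverse tensor is invertible. Our main result is that no condition on the couplings can replace this assumption. For every dimension ${D\geq8}$, every non-zero Gauss--Bonnet coupling and every cosmological constant, we construct vacuum Kundt spacetimes of Weyl type~I which contain an arbitrary function of the affine parameter and of the retarded time. We prove the same for every Lovelock theory of order ${P\geq2}$ in all dimensions ${D\geq4P}$ divisible by four.
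\end{abstract}

\section{Introduction}
A Lovelock theory of order $P$ [{\it Lovelock}, 1971] has the Lagrangian $\sum_{p=0}^Pc_pL_p$ with ${c_P\neq0}$, and the vacuum field equations
\begin{equation}\label{eq:FE}
E^a_b\equiv\sum_{p=0}^P c_p\,G^{(p)a}{}_b=0,
\end{equation}
where
\begin{equation}\label{eq:LG}
L_p=\frac1{2^p}\,\delta^{c_1d_1\dots c_pd_p}_{e_1f_1\dots e_pf_p}R^{e_1f_1}_{c_1d_1}\cdots R^{e_pf_p}_{c_pd_p},\qquad
G^{(p)a}{}_b=-\frac1{2^{p+1}}\,\delta^{a\,c_1d_1\dots c_pd_p}_{b\,e_1f_1\dots e_pf_p}R^{e_1f_1}_{c_1d_1}\cdots R^{e_pf_p}_{c_pd_p}.
\end{equation}
Thus ${L_1=R}$, ${L_2=R_{abcd}^2-4R_{ab}^2+R^2}$, and ${G^{(1)}\equiv G}$ is the Einstein tensor. The tensor $G^{(p)}$ vanishes in dimensions up to $2p$. The Gauss--Bonnet gravity is the case ${P=2}$ with ${c_0=-2\Lambda}$, ${c_1=1}$, ${c_2=k\neq0}$. All metrics below are smooth, and all statements are local.

\medskip\noindent
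$\bullet$ \textit{The Kundt class} consists of the spacetimes with a null geodesic congruence whose expansion, shear and twist vanish. We write its general metric as
\begin{equation}\label{eq:Kundt}
\dif s^2=g_{ij}(u,x)\,(\dif x^i+W^i\dif u)(\dif x^j+W^j\dif u)-2\,\dif u\,\dif r+H\,\dif u^2 .
\end{equation}
The congruence is generated by ${\bk=\partial_r}$, and $W^i$, $H$ may depend on all coordinates. The functions ${g_{ui}=W_i}$ are the gyratonic terms, and ${g_{uu}=H+W^iW_i}$. The covariant derivative of the transverse metric $g_{ij}$ is denoted by ``$_{||}$'', and its curvature by $\RS_{ijmn}$, $\RS_{ij}$, $\RS$. The metric is called \textit{degenerate Kundt} if ${g_{ui,rr}=0=g_{uu,rrr}}$ [{\it Coley et al.}, 2009]. In Einstein's theory all Kundt vacua are degenerate, and $\bk$ is a multiple Weyl-aligned null direction (WAND), see [{\it Podolsk\'y and \v{Z}ofka}, 2009].

\medskip\noindent
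$\bullet$ \textit{The case ${g_{ui}=0}$} was studied in the Gauss--Bonnet gravity in [{\it Hru\v{s}ka and Podolsk\'y}, 2018] and [{\it \v{S}varc et al.}, 2020]. Such metrics are algebraically special by their form. Their field equations are governed by the tensor
\begin{equation}\label{eq:SGB}
S_{ij}=-\tfrac12g_{ij}+2k\big(\RS_{ij}-\tfrac12\RS\,g_{ij}\big).
\end{equation}
If ${S_{ij}\neq0}$, the solution is degenerate Kundt. The other branch, ${S_{ij}=0}$, exists only for ${8k\Lambda=-\frac{D-2}{D-4}}$. All Lovelock theories were treated in [{\it Ortaggio}, 2018] for a recurrent $\bk$, that is for ${g_{ui,r}=0}$. These metrics are again algebraically special, and the non-degenerate examples given there need special couplings.

\medskip\noindent
$\bullet$ \textit{In this paper} we put no restriction on $g_{ui}$ or on the algebraic type. For a general Lovelock theory, (\ref{eq:SGB}) is replaced by ${S^i_j=\sum_p p\,c_p\,G^{(p-1)i}{}_j}$, evaluated for the transverse metric. We first extend the known restrictions to the whole class.

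\begin{theorem}\label{th:1}
Consider the metric (\ref{eq:Kundt}) in any Lovelock theory.
\begin{itemize}
\item[(a)] If it is a vacuum solution and ${\det S_{ij}\neq0}$, then $\bk$ is a multiple WAND.
\item[(b)] If it is a vacuum solution, $\bk$ is a multiple WAND and ${S_{ij}\neq0}$, then it is degenerate Kundt.
\item[(c)] If the $ri$, $ru$ and $ij$ equations hold, it is enough to impose the $ui$ and $uu$ equations at one value of $r$.
\end{itemize}
\end{theorem}

One might expect that the exceptions are again confined to tuned couplings. Our main result shows that they occur for all couplings.

\begin{theorem}\label{th:2}
Consider either
\begin{itemize}
\item[(i)] the Gauss--Bonnet gravity with any ${k\neq0}$ and any $\Lambda$, in any dimension ${D\geq8}$, or
\item[(ii)] any Lovelock theory of order ${P\geq2}$, in any dimension ${D\geq4P}$ divisible by four.
\end{itemize}
There exist a Riemannian space $\Sigma$ of dimension ${D-4}$ and constants $R_*$, $L_*$ with the following property. Let $w(r,u)$ be any function with ${w_{,r}\neq0}$, let $d_0$ be any constant, and let $v(r,u)$ and $H_0(r,u,z)$ satisfy
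\begin{equation}\label{eq:vH}
v=\frac{L_*\,r}{2\,w_{,r}^2},\qquad H_{0,rr}=R_*+2v_{,r}-\tfrac12\big(w_{,r}^2+z^2v_{,r}^2\big).
\end{equation}
Then the Kundt metric
\begin{equation}\label{eq:sol}
\dif s^2=(\dif y+w\,\dif u)^2+(\dif z+z\,v\,\dif u)^2-2\,\dif u\,\dif r+(H_0-d_0\,y^2)\,\dif u^2+\dif s^2_\Sigma
\end{equation}
is a vacuum solution. Moreover, fix a point with ${y=0}$ and ${w_{,rr}\neq0}$. For all sufficiently large $d_0$, the Weyl tensor is of type~I in a neighbourhood of this point: $\bk$ is a WAND, and there is no multiple WAND.
\end{theorem}

Lovelock vacua with arbitrary functions go back to [{\it Wheeler}, 1986]. We use an idea of [{\it Maeda and Dadhich}, 2006, 2007], which is to choose $\Sigma$ so that the four-dimensional components of the field equations vanish identically. In those papers $\Sigma$ is a space of constant curvature or a special Einstein space, and its geometry fixes $k\Lambda$. The new step here is to remove this tuning, by means of spaces $\Sigma$ that need not be Einstein.

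\section{The field equations}
We first evaluate (\ref{eq:FE}) for the \textit{general metric} (\ref{eq:Kundt}). Next we turn to \textit{direct products} with a four-dimensional factor. Finally, we find the space $\Sigma$ for \textit{arbitrary couplings}, in the Gauss--Bonnet gravity and then in the Lovelock gravity.

\subsection{General case}
We use the frame $\bk$, ${\bl=\partial_u-W^i\partial_i+\frac12H\partial_r}$, $\partial_i$, with the labels $0$, $1$, $i$. Its only non-zero scalar products are ${\bk\cdot\bl=-1}$ and $g_{ij}$. Put
\begin{equation}
\omega_i=-\tfrac12W_{i,r},\qquad K_{ij}=\tfrac12g_{ij,u}-W_{(i||j)}.
\end{equation}
The non-zero commutators are ${[\bk,\bl]=2\omega^i\partial_i+\frac12H_{,r}\bk}$ and ${[\bl,\partial_i]=W^j{}_{,i}\,\partial_j-\frac12H_{,i}\bk}$. The Koszul formula gives
\begin{equation}\label{eq:conn}
\begin{aligned}
\nabla_{\bk}\bk&=0,&\nabla_i\bk&=\omega_i\bk,&\nabla_{\bl}\bk&=-\omega^i\partial_i-\tfrac12H_{,r}\bk,\\
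\nabla_i\partial_j&=\Gamma^m_{ij}\partial_m+K_{ij}\bk,\quad&\nabla_i\bl&=K_i{}^j\partial_j-\omega_i\bl,\quad&\nabla_{\bl}\bl&=\tfrac12H_{,r}\bl-\tfrac12H^{||i}\partial_i,
\end{aligned}
\end{equation}
and the remaining derivatives follow from the commutators. Let a dot denote the operator ${\partial_u+\frac12H\partial_r-{\cal L}_W}$ on covariant transverse tensors, where ${\cal L}_W$ is the transverse Lie derivative. Differentiating (\ref{eq:conn}) once more, we get ${R_{0i0j}=0=R_{0ijm}}$, ${R_{ijmn}=\RS_{ijmn}}$, and
\begin{equation}\label{eq:curv}
\begin{aligned}
\psi_i&\equiv R_{010i}=\omega_{i,r},\\
B&\equiv-R_{0101}=\tfrac12H_{,rr}+3\,\omega^i\omega_i,\\
M_{ij}&\equiv-R_{0i1j}=\omega_{i||j}-\omega_i\omega_j,\\
f_{ij}&\equiv R_{01ij}=M_{ji}-M_{ij},\\
N_{ijm}&\equiv R_{1ijm}=2K_{i[j||m]}+2K_{i[j}\,\omega_{m]},\\
Y_i&\equiv R_{011i}=\dot\omega_i+K_{ij}\,\omega^j+\tfrac12H_{,ri},\\
X_{ij}&\equiv-R_{1i1j}=\dot K_{ij}-K_{im}K^m{}_j+\omega_{(i}H_{,j)}-\tfrac12H_{,r}K_{ij}+\tfrac12H_{||ij}.
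\end{aligned}
\end{equation}
For the coordinate components of this curvature see [{\it Podolsk\'y and \v{S}varc}, 2015]. In particular, ${R_{00}=0}$ and ${R_{0i}=\psi_i}$.

Raising a null label interchanges $0$ and $1$ and changes the sign. Therefore ${R^{1i}_{jm}=R^{jm}_{0i}=R^{1i}_{0j}=0}$. It follows that every non-zero curvature factor in (\ref{eq:LG}) with a null label has an upper $0$ or a lower $1$. By antisymmetry, each of these two labels occurs at most once in a given term. Hence \textit{at most two factors carry null labels}, and all the others are transverse. We collect the transverse factors in the tensors
\begin{equation}\label{eq:A}
A_{(s)}{}^{i_1\dots i_q}_{j_1\dots j_q}=\sum_{p\geq s}\binom ps\frac{c_p}{2^{p-s}}\,
\delta^{i_1\dots i_q\,m_1n_1\dots m_{p-s}n_{p-s}}_{j_1\dots j_q\,e_1f_1\dots e_{p-s}f_{p-s}}\,
\RS^{e_1f_1}_{m_1n_1}\cdots\RS^{e_{p-s}f_{p-s}}_{m_{p-s}n_{p-s}},
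\end{equation}
so that ${A_{(1)}{}^i_j=-2S^i_j}$. In the Gauss--Bonnet gravity, $A_{(2)}$ is $k$ times the generalized delta. A product of $s$ factors with null labels enters $E^a_b$ with the coefficient $-2^{-s-1}A_{(s)}$. This is multiplied by the number of its arrangements, and by the sign of the permutation that extracts the null labels from the delta.

We name each frame component after the coordinate component to which it is equivalent once the preceding equations hold. No term contributes to $E^1_0$, so the $rr$-component is trivial.

\subsubsection*{$ri$-component:}
Only $R^{01}_{0j}$ contributes to ${E^1_i=-E_{0i}}$, with four arrangements. The equation is
\begin{equation}\label{eq:ri}
E_{0i}=-2S_i^j\,\psi_j=S_i^j\,g_{uj,rr}=0.
\end{equation}
If ${\det S_{ij}\neq0}$, then ${\psi_i=0}$. As we recall in Section~\ref{sec:types}, this is the condition for $\bk$ to be a multiple WAND. This proves Theorem~\ref{th:1}(a).

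\subsubsection*{$ru$-component:}
Apart from the purely transverse terms, only $R^{1i}_{1j}$ contributes to ${E^0_0=-E_{01}}$, and
\begin{equation}\label{eq:ru}
2E_{01}=A_{(0)}-4S^{ij}M_{ij}=0.
\end{equation}

\subsubsection*{$ij$-component:}
Here the single factors are $R^{01}_{01}$, $R^{0n}_{0m}$ and $R^{1n}_{1m}$, each with four arrangements. The pairs are $R^{0n}_{0m}R^{1q}_{1p}$, $R^{01}_{mp}R^{nq}_{01}$, $R^{01}_{0m}R^{nq}_{1p}$ and $R^{1n}_{01}R^{0q}_{mp}$, with $32$, $8$, $16$ and $16$ arrangements. Thus
\begin{equation}\label{eq:ij}
E^i_j=2B\,S^i_j-\tfrac12A_{(0)}{}^i_j-A_{(1)}{}^{im}_{jn}\big(M_m{}^n+M^n{}_m\big)-4A_{(2)}{}^{imp}_{jnq}\,T^{nq}_{mp}=0,
\end{equation}
where
\begin{equation}\label{eq:T}
T^{nq}_{mp}=M_m{}^nM^q{}_p-\tfrac14f_{mp}f^{nq}+\tfrac12\big(\psi_mN_p{}^{nq}+\psi^nN^q{}_{mp}\big).
\end{equation}
If ${\psi_i=0}$, then $\omega_i$, $M_{ij}$ and $T^{nq}_{mp}$ do not depend on $r$. If also ${S_{ij}\neq0}$, then by (\ref{eq:ij}) neither does $B$. Hence
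\begin{equation}\label{eq:deg}
W_i=e_i(u,x)-2r\,\omega_i,\qquad H=(B-3\,\omega^i\omega_i)\,r^2+c(u,x)\,r+d(u,x),
\end{equation}
which proves Theorem~\ref{th:1}(b).

\subsubsection*{$ui$-component:}
The contributions to ${E^0_i=-E_{1i}}$ are $R^{01}_{1j}$, $R^{0j}_{mn}$, $R^{0j}_{mn}R^{1p}_{1q}$ and $R^{01}_{mn}R^{jp}_{1q}$, with $4$, $2$, $16$ and $8$ arrangements. They give
\begin{equation}\label{eq:ui}
E_{1i}=2S_i^j\,Y_j+\tfrac12A_{(1)}{}^{mn}_{ij}N^j{}_{mn}+A_{(2)}{}^{mnq}_{ijp}\big(2N^j{}_{mn}M^p{}_q-f_{mn}N_q{}^{jp}\big)=0.
\end{equation}

\subsubsection*{$uu$-component:}
The contributions to ${E^0_1=-E_{11}}$ are $R^{0i}_{1j}$ and $R^{0i}_{mn}R^{jp}_{1q}$, with $4$ and $8$ arrangements, so that
\begin{equation}\label{eq:uu}
E_{11}=2S^{ij}X_{ij}+A_{(2)}{}^{mnq}_{ijp}\,N^i{}_{mn}N_q{}^{jp}=0.
\end{equation}

Suppose that (\ref{eq:ri})--(\ref{eq:ij}) hold. Then ${E^{ab}=\bk^aV^b+V^a\bk^b+E_{11}\bk^a\bk^b}$, where $V$ is transverse and ${V_i=-E_{1i}}$. Since $\bk$ is geodesic and divergence-free, the identity ${\nabla_aE^{ab}=0}$ reads
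\begin{equation}
\nabla_{\bk}V+\nabla_V\bk+(\nabla_aV^a+E_{11,r})\,\bk=0.
\end{equation}
By (\ref{eq:conn}), its transverse part is ${V^i{}_{,r}=0}$. If $V$ vanishes at one value of $r$, it therefore vanishes everywhere, and then ${E_{11,r}=0}$. This proves Theorem~\ref{th:1}(c).

In particular, for ${g_{ui}=0}$ the part of the $uu$-equation linear in $r$ follows from the other equations. Such a redundancy was indicated in [{\it Ortaggio}, 2018], and this case was left as a conjecture in footnote~2 of [{\it \v{S}varc et al.}, 2020].

For ${\det S_{ij}\neq0}$, the integration now splits into three steps. First, (\ref{eq:ru}) and (\ref{eq:ij}) constrain $g_{ij}$, $\omega_i$ and $B$ at each $u$. Then (\ref{eq:ui}) at ${r=0}$ is a linear equation for $e_i$ and $c$ in (\ref{eq:deg}). Lastly, (\ref{eq:uu}) at ${r=0}$ is a linear equation for $d$ with the principal part $S^{ij}d_{||ij}$.

\subsection{Direct products with a four-dimensional factor}
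To any space $Z$ we assign the polynomials
\begin{equation}
q_Z(t)=\sum_pL_p\,\frac{t^p}{p!},\qquad {\cal G}_Z(t)=\sum_pG^{(p)}\,\frac{t^p}{p!}.
\end{equation}
On a direct product ${Z\times Z'}$, each curvature factor in (\ref{eq:LG}) belongs to one of the two spaces, and the delta factorizes. The binomial theorem then gives
\begin{equation}\label{eq:prod}
q_{Z\times Z'}=q_Z\,q_{Z'},\qquad {\cal G}_{Z\times Z'}=(q_{Z'}\,{\cal G}_Z)\oplus(q_Z\,{\cal G}_{Z'}).
\end{equation}
In four dimensions,
\begin{equation}\label{eq:four}
q_Z=1+R\,t+\tfrac12L_2\,t^2,\qquad {\cal G}_Z=-\tfrac12\,\delta+t\,G.
\end{equation}
We will need four-dimensional spaces of both signatures with prescribed constant $R$ and $L_2$.

\begin{lemma}\label{lem:M}
Let $\MM$ be the four-dimensional Lorentzian factor of (\ref{eq:sol}), with (\ref{eq:vH}). Then ${R=R_*}$ and ${L_2=L_*}$ on $\MM$.
\end{lemma}
\begin{proof}
The transverse metric is ${\dif y^2+\dif z^2}$, and ${W^i=(w,zv)}$. Hence ${\omega_y=-\frac12w_{,r}}$ and ${\omega_z=-\frac12zv_{,r}}$, and the only non-zero component of $K_{ij}$ is ${K_{zz}=-v}$. From (\ref{eq:curv}),
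\[
M_{yy}=-\omega_y^2,\quad M_{yz}=M_{zy}=-\omega_y\omega_z,\quad M_{zz}=-\tfrac12v_{,r}-\omega_z^2,\quad N_{zyz}=\omega_yv,\quad N_{yyz}=0 .
\]
The Ricci scalar is
\[
R=2B+4M^i{}_i=H_{,rr}+\tfrac12\big(w_{,r}^2+z^2v_{,r}^2\big)-2v_{,r}=R_* .
\]
The transverse space is flat, so only the four pairs listed before (\ref{eq:ij}) contribute to $L_2$. Since ${f_{ij}=0}$, they give
\[
L_2=8\,\delta^{mp}_{nq}\,T^{nq}_{mp}=16\big(\det M_{ij}+\psi_yN_{zyz}-\psi_zN_{yyz}\big)
=8\,\omega_y^2v_{,r}+16\,\omega_y\omega_{y,r}v=2\big(w_{,r}^2\,v\big)_{,r}=L_* .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:4}
There is a four-dimensional Riemannian space with any prescribed constant values of $R$ and $L_2$.
\end{lemma}
\begin{proof}
Take ${\dif\zeta^2+a(\zeta)^2\dif x_1^2+b(\zeta)^2(\dif x_2^2+\dif x_3^2)}$, and put ${h_a=a'/a}$, ${h_b=b'/b}$. Then
\[
R=-2\Big(\frac{a''}a+2\frac{b''}b+2h_ah_b+h_b^2\Big),\qquad
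L_2=8\Big(h_b^2\,\frac{a''}a+2h_ah_b\,\frac{b''}b\Big).
\]
These equations can be solved for $a''$ and $b''$ wherever ${h_b(h_a-h_b)\neq0}$. The resulting regular system of ordinary differential equations has a local solution with the initial data ${a=b=1}$, ${a'=0}$, ${b'=1}$.
\end{proof}

\subsection{Gauss--Bonnet gravity with arbitrary couplings}
Let ${n=D-4}$ be the dimension of $\Sigma$. We write $R_\MM$, $L_\MM$ and $R_\Sigma$, $L_\Sigma$ for the invariants $R$, $L_2$ of the two factors. By (\ref{eq:prod}), the field equations on ${\MM\times\Sigma}$ are
\begin{align}
(1+2kR_\Sigma)\,G_\MM-\tfrac12(R_\Sigma-2\Lambda+kL_\Sigma)\,g_\MM&=0,\label{eq:onM}\\
(1+2kR_\MM)\,G_\Sigma+k\,G^{(2)}_\Sigma-\tfrac12(R_\MM-2\Lambda+kL_\MM)\,g_\Sigma&=0.\label{eq:onS}
\end{align}
The first one holds for every $\MM$ if
\begin{equation}\label{eq:chi}
R_\Sigma=-\frac1{2k},\qquad \chi\equiv\frac{L_\Sigma}{R_\Sigma^2}=2+8k\Lambda .
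\end{equation}
Let us call $\Sigma$ \textit{admissible} if $R_\Sigma$ and $L_\Sigma$ are constant and
\begin{equation}\label{eq:adm}
G^{(2)}_\Sigma=\alpha\,G_\Sigma+\beta\,g_\Sigma
\end{equation}
for some constants $\alpha$, $\beta$. For an admissible $\Sigma$, equation (\ref{eq:onS}) holds if $R_\MM$ and $L_\MM$ take the values
\begin{equation}\label{eq:star}
R_*=-\frac{1+k\alpha}{2k},\qquad L_*=2\beta+\frac{2\Lambda-R_*}{k}.
\end{equation}
Lemma~\ref{lem:M} provides these values. The metric (\ref{eq:sol}) is thus a vacuum solution in case~(i) of Theorem~\ref{th:2}, once we prove the following.

\begin{lemma}\label{lem:adm}
In every dimension ${n\geq4}$ there is an admissible Riemannian space with any prescribed ${R\neq0}$ and any prescribed ratio ${\chi=L_2/R^2}$.
\end{lemma}

The proof takes the rest of this subsection. It uses the following \textit{two-block criterion}. Suppose that $\Sigma$ is locally homogeneous, and that its isotropy representation is the sum of two inequivalent irreducible ones. The invariant symmetric tensors of rank two then form a two-dimensional space. If $\Sigma$ is not Einstein, $g_\Sigma$ and $G_\Sigma$ are a basis of this space, so $\Sigma$ is admissible.

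\subsubsection*{Dimension ${n=4}$:}
Here ${G^{(2)}=0}$, so the spaces of Lemma~\ref{lem:4} are admissible with ${\alpha=\beta=0}$.

\subsubsection*{Low values of $\chi$ for ${n\geq5}$:}
Take the product of two spaces of constant curvature, with dimensions $2$ and ${n-2}$, and with Ricci scalars ${(1-\theta)R}$ and ${\theta R}$. By (\ref{eq:prod}),
\begin{equation}
\chi=2\theta(1-\theta)+\frac{(n-4)(n-5)}{(n-2)(n-3)}\,\theta^2=2\theta-\frac{\theta^2}{\chi_n},\qquad
\frac1{\chi_n}\equiv1+\frac{4n-14}{(n-2)(n-3)} .
\end{equation}
Each value ${\chi<\chi_n}$ is attained for two different real $\theta$. Only ${\theta=\frac{n-2}n}$ gives an Einstein space, so at least one of the two spaces is admissible. Note that
\begin{equation}\label{eq:chin}
\chi_n>\Big(1+\frac4{n-3}\Big)^{-1}=\frac{n-3}{n+1},\qquad \chi_6=\frac6{11}>\frac12 .
\end{equation}

\subsubsection*{Odd dimensions ${n=2m+1\geq5}$:}
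Take a K\"ahler space of complex dimension $m$ with K\"ahler form $J$ and constant holomorphic sectional curvature ${4\sigma\in\mathbb R}$. Add the term ${(\dif\zeta+{\cal A})^2}$ to its metric, where ${\dif{\cal A}=2\sqrt\tau\,J}$ and ${\tau\geq0}$. The result is locally homogeneous, with isotropy $U(m)$. In this and the next case, $a,b,c,d$ label an orthonormal horizontal frame, and we put
\[
I_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc},\qquad
[J]_{abcd}=J_{ac}J_{bd}-J_{ad}J_{bc}+2J_{ab}J_{cd}.
\]
The full contractions of these tensors are ${I\cdot I=4m(2m-1)}$, ${I\cdot[J]=12m}$ and ${[J]\cdot[J]=12m(2m+1)}$.

O'Neill's formulas for a Riemannian submersion [{\it Besse}, 1987, Chapter~9] give
\[
R_{abcd}=\sigma I_{abcd}+(\sigma-\tau)[J]_{abcd},\qquad R_{\zeta a\zeta b}=\tau\,\delta_{ab},\qquad R_{\zeta abc}=0 .
\]
The horizontal and vertical Ricci eigenvalues are ${2(m+1)\sigma-2\tau}$ and ${2m\tau}$. They coincide only for ${\sigma=\tau}$, and then the curvature is constant and (\ref{eq:adm}) holds with ${\alpha=0}$. All these spaces are therefore admissible. The square of the Riemann tensor is ${32m(m+1)\sigma^2-48m(m+1)\sigma\tau+4m(6m+5)\tau^2}$, and so
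\begin{equation}
R=4m(m+1)\sigma-2m\tau,\qquad L_2=\frac{m-1}{m+1}\Big(R^2-4\tau R+4m(2m+1)\tau^2\Big).
\end{equation}
Keep $R$ fixed by adjusting $\sigma$, and let $\tau$ run from $0$ to $\infty$. Then $\chi$ takes every value not smaller than ${\frac{m-1}{m+1}=\frac{n-3}{n+1}}$. By (\ref{eq:chin}), all real $\chi$ are now covered.

\subsubsection*{Dimension ${n=6}$:}
View $\mathbb{CP}^3$ as the sphere bundle of self-dual two-forms over a round $S^4$ of curvature ${\sigma>0}$, and give the fibres the curvature ${\rho>0}$. This is the homogeneous space $Sp(2)/Sp(1)U(1)$, with irreducible isotropy summands of dimensions four and two.

Let $J^1,J^2,J^3$ be a quaternionic triple of horizontal self-dual forms, where $J^3$ is the given point of the fibre. The bundle has the curvature ${\sigma(J^1,J^2,J^3)}$. For the vertical coframe $e^5,e^6$, the horizontal parts of $\dif e^5$ and $\dif e^6$ are thus $2\sqrt\tau J^1$ and $2\sqrt\tau J^2$, where now ${\tau=\sigma^2/(4\rho)}$. With ${\mu,\nu\in\{5,6\}}$ and a suitable orientation of the fibre, O'Neill's formulas give the non-zero components
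\begin{align*}
R_{5656}&=\rho,& R_{56ab}&=(\sigma-2\tau)J^3_{ab},\\
R_{\mu a\nu b}&=\tau\,\delta_{\mu\nu}\delta_{ab}+\tfrac12R_{\mu\nu ab},&
R_{abcd}&=\sigma I_{abcd}-\tau\big([J^1]+[J^2]\big)_{abcd}.
\end{align*}
Here ${[J^1]+[J^2]+[J^3]=3I}$, so that ${[J^1]\cdot[J^2]=-24}$. For ${\rho=\sigma=4}$ we recover the Fubini--Study curvature.

The vertical and horizontal Ricci eigenvalues are ${\rho+4\tau}$ and ${3\sigma-4\tau}$, and the square of the Riemann tensor is ${4\rho^2+48\sigma^2-192\sigma\tau+320\tau^2}$. In terms of ${\varepsilon=\sigma/\rho}$, we find
\begin{equation}
R=2\rho\,(1+6\varepsilon-\varepsilon^2),\qquad L_2=24\rho^2\varepsilon(\varepsilon+2),\qquad
\chi=\frac{6\,\varepsilon(\varepsilon+2)}{(1+6\varepsilon-\varepsilon^2)^2}.
\end{equation}
The metric is Einstein only for ${\varepsilon=\frac12}$ and ${\varepsilon=1}$, so it is admissible for all ${\varepsilon>1}$. On the interval ${1<\varepsilon<3+\sqrt{10}}$ we have ${R>0}$, and $\chi$ takes every value above $\frac12$. For ${\varepsilon>3+\sqrt{10}}$ we have ${R<0}$, and $\chi$ takes every positive value. The magnitude of $R$ is set by $\rho$. By (\ref{eq:chin}), all real $\chi$ are again covered.

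\subsubsection*{Even dimensions ${n\geq8}$:}
We use induction on $n$. Let $Z$ be an admissible space of dimension ${n/2\geq4}$, and put ${\Sigma=Z\times Z}$. On each factor, (\ref{eq:prod}) gives
\[
G_\Sigma=G_Z-\tfrac12R_Z\,g_Z,\qquad G^{(2)}_\Sigma=G^{(2)}_Z+2R_Z\,G_Z-\tfrac12L_Z\,g_Z .
\]
Hence (\ref{eq:adm}) holds with the same constants on both factors, and $\Sigma$ is admissible. The values ${R_\Sigma=2R_Z\neq0}$ and ${L_\Sigma=2L_Z+2R_Z^2}$ can be prescribed freely. This completes the proof of Lemma~\ref{lem:adm}.\hfill$\square$

\medskip
The transverse space of these solutions is ${\mathbb R^2\times\Sigma}$. By (\ref{eq:SGB}) and (\ref{eq:chi}), $S_{ij}$ vanishes along $\mathbb R^2$, while its trace equals $-1$. They therefore belong to the branch ${S_{ij}\neq0}$, which for ${g_{ui}=0}$ contains only degenerate Kundt metrics.

\subsection{Lovelock gravity with arbitrary couplings}
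Let ${D=4(h+1)}$ with ${h\geq P-1}$, and let $\Sigma$ be the product of $h$ copies of a space from Lemma~\ref{lem:4}. We give each copy, and also $\MM$, the same invariants ${R_*=\xi}$ and ${L_*=2\eta}$. All factors then have the polynomial ${q=1+\xi t+\eta t^2}$.

Define a linear functional $\varphi$ on polynomials by ${\varphi(t^p)=p!\,c_p}$, with ${c_p=0}$ for ${p>P}$, so that ${E=\varphi({\cal G})}$. By (\ref{eq:prod}) and (\ref{eq:four}), the field equations on every factor read
\begin{equation}
-\tfrac12\,\varphi(q^h)\,\delta^a_b+\varphi(t\,q^h)\,G^a_b=0 .
\end{equation}
The next lemma thus shows that (\ref{eq:sol}) is a vacuum solution in case~(ii) of Theorem~\ref{th:2}.

\begin{lemma}
Let ${P\geq2}$ and ${h\geq P-1}$. For all real $c_0,\dots,c_P$ with ${c_P\neq0}$, the equations ${\varphi(q^h)=0=\varphi(t\,q^h)}$ have a real solution $(\xi,\eta)$.
\end{lemma}
\begin{proof}
Write ${q^h=\sum_pa_p(\xi,\eta)\,t^p}$, so that ${a_p(s\xi,s^2\eta)=s^pa_p(\xi,\eta)}$. Evaluate $\varphi(q^h)$ and $\varphi(t\,q^h)$ at ${(s\xi,s^2\eta)}$, and divide them by $P!\,c_Ps^P$ and $P!\,c_Ps^{P-1}$, respectively. As ${s\to\infty}$, the resulting map converges uniformly on the unit circle to
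\[
F=(a_P,\,a_{P-1}).
\]
It suffices to show that $F$ has no zero on this circle and has a non-zero winding number. The rescaled map then has a zero in the unit disc for large $s$.

The identity ${q\,(q^h)'=h\,q'q^h}$ gives
\begin{equation}\label{eq:rec}
a_{p+1}=\alpha_p\,\xi\,a_p+\beta_p\,\eta\,a_{p-1},\qquad \alpha_p=\frac{h-p}{p+1},\quad\beta_p=\frac{2h-p+1}{p+1},
\end{equation}
with ${a_0=1}$ and ${a_{-1}=0}$. Here ${\alpha_p>0}$ for ${p\leq P-2}$ and ${\beta_p>0}$ for ${p\leq P-1}$. For any coefficients with these signs, $F$ vanishes only at the origin. Indeed, if ${F=0}$ and ${\eta\neq0}$, running (\ref{eq:rec}) backwards would give ${a_0=0}$. If ${\eta=0}$, then ${a_{P-1}=\alpha_0\cdots\alpha_{P-2}\,\xi^{P-1}}$. We may therefore deform all $\alpha_p$ and $\beta_p$ linearly to $1$ without changing the winding number.

After this deformation, ${a_p=\sum_{i=0}^p\lambda_1^i\lambda_2^{p-i}}$, where ${\lambda_1+\lambda_2=\xi}$ and ${\lambda_1\lambda_2=-\eta}$. In particular,
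\begin{equation}\label{eq:roots}
\lambda_1^P=a_P-\lambda_2\,a_{P-1},\qquad \lambda_2^P=a_P-\lambda_1\,a_{P-1}.
\end{equation}
The map ${F:\mathbb R^2\to\mathbb R^2}$ is proper, because it is weighted homogeneous and vanishes only at the origin. Its winding number is thus its degree, which we compute at the value $(1,0)$.

We have ${F=(1,0)}$ exactly when $\lambda_1$ and $\lambda_2$ are distinct $P$-th roots of unity. For real $\xi$ and $\eta$, they are either a non-real conjugate pair or the pair ${\{1,-1\}}$. This gives $\lfloor P/2\rfloor$ points. Differentiating (\ref{eq:roots}) at such a point, we get
\[
\frac{P^2}{\lambda_1\lambda_2}\,\dif\lambda_1\wedge\dif\lambda_2=(\lambda_2-\lambda_1)\,\dif a_P\wedge\dif a_{P-1}.
\]
Since ${\dif\xi\wedge\dif\eta=(\lambda_2-\lambda_1)\,\dif\lambda_1\wedge\dif\lambda_2}$, the Jacobian of $F$ is
\[
\frac{\partial(a_P,a_{P-1})}{\partial(\xi,\eta)}=\frac{P^2}{\lambda_1\lambda_2\,(\lambda_1-\lambda_2)^2}.
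\]
This is negative for both kinds of pairs. The degree is therefore ${-\lfloor P/2\rfloor\neq0}$.
\end{proof}

\section{Determining algebraic types}\label{sec:types}
We use the classification of [{\it Coley et al.}, 2004]. A null vector $\boldsymbol\ell$ is a multiple WAND if and only if
\begin{equation}\label{eq:mWAND}
C(\boldsymbol\ell,\mathbf a,\mathbf b,\mathbf c)=0\qquad\text{for all }\mathbf a,\mathbf b,\mathbf c\text{ orthogonal to }\boldsymbol\ell .
\end{equation}

\subsubsection*{Type II}
For any Kundt metric, (\ref{eq:curv}) gives
\begin{equation}
C_{0i0j}=0,\qquad C_{0ijm}=\frac{g_{ij}\psi_m-g_{im}\psi_j}{D-2}.
\end{equation}
So $\bk$ is always a WAND, and it is a multiple one exactly when ${\psi_i=0}$, that is ${g_{ui,rr}=0}$. This is the criterion of [{\it Podolsk\'y and \v{S}varc}, 2015], which we used for Theorem~\ref{th:1}.

\subsubsection*{Type I}
To finish the proof of Theorem~\ref{th:2}, we must exclude every null direction as a multiple WAND. Suppose that ${\boldsymbol\ell=\boldsymbol\ell_\MM+\boldsymbol\ell_\Sigma}$ is a multiple WAND at a point of ${\MM\times\Sigma}$. Then $\boldsymbol\ell_\MM$ is non-zero and causal. Take a unit vector $\mathbf a$ tangent to $\Sigma$ and orthogonal to $\boldsymbol\ell_\Sigma$, and any vector $\mathbf b$ tangent to $\MM$ and orthogonal to $\boldsymbol\ell_\MM$. The Riemann tensor of a product has no mixed components, so (\ref{eq:mWAND}) gives
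\begin{equation}
0=C(\boldsymbol\ell,\mathbf a,\mathbf b,\mathbf a)=-\frac{\mathrm{Ric}(\boldsymbol\ell_\MM,\mathbf b)}{D-2}.
\end{equation}
Thus $\boldsymbol\ell_\MM$ is an eigenvector of the Ricci operator $Q$ of $\MM$.

It follows that all eigenvalues of $Q$ are real. If $\boldsymbol\ell_\MM$ is timelike, $Q$ is self-adjoint on the Euclidean space $\boldsymbol\ell_\MM^\perp$. If it is null, $Q$ preserves the flag ${\langle\boldsymbol\ell_\MM\rangle\subset\boldsymbol\ell_\MM^\perp\subset T\MM}$. The first and the last quotient of this flag are one-dimensional, and $Q$ is self-adjoint on the Euclidean middle one. In both cases we conclude that
\begin{equation}\label{eq:ineq}
(\mathrm{tr}\,Q^3)^2\leq(\mathrm{tr}\,Q^2)^3 .
\end{equation}

Now consider a point with ${y=0}$. There, the term $-d_0y^2$ in $H$ changes no quantity in (\ref{eq:curv}) except $X_{yy}$, which it lowers by $d_0$. Since ${R_{11}=-X^i{}_i}$, it adds $d_0\,\bk_a\bk_b$ to the Ricci tensor. We have ${R_{ab}\bk^a\bk^b=0}$ and
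\begin{equation}\label{eq:psi2}
R_{ac}R_b{}^c\,\bk^a\bk^b=\psi^i\psi_i=\tfrac14\big(w_{,rr}^2+z^2v_{,rr}^2\big).
\end{equation}
Consequently $\mathrm{tr}\,Q^2$ does not depend on $d_0$, whereas
\begin{equation}
\mathrm{tr}\,Q^3=\mathrm{tr}\,Q^3\big|_{d_0=0}+3\,d_0\,\psi^i\psi_i .
\end{equation}
If ${w_{,rr}\neq0}$ and $d_0$ is large, (\ref{eq:ineq}) fails at this point, and by continuity in its neighbourhood. There is no multiple WAND in that neighbourhood, and Theorem~\ref{th:2} is proved.\hfill$\square$

\subsubsection*{Loss of alignment in the evolution}
The freedom in $w$ is not a coordinate effect. Compare the two solutions with ${w=r}$ and ${w=r+\tilde w(r,u)}$, where $\tilde w$ vanishes unless both $r$ and $u$ are positive, and ${\tilde w_{,rr}\neq0}$ for small positive $r$ and $u$. In both, take ${d_0=0}$ and ${H_0=H_{0,r}=0}$ at ${r=0}$.

The two metrics coincide for ${r+u\leq0}$. The boundary of this region is spacelike near ${r=u=0}$, because its normal has the squared norm ${-2-H}$. Along the null geodesics of $\bk$ that pass from this region into ${r,u>0}$, the scalar (\ref{eq:psi2}) remains zero in the first solution and becomes positive in the second. The same Cauchy data thus have inequivalent smooth developments, in all the theories covered by Theorem~\ref{th:2}.

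\section{Summary}
The vacuum equations of the complete Kundt class are (\ref{eq:ri}), (\ref{eq:ru}), (\ref{eq:ij}), (\ref{eq:ui}) and (\ref{eq:uu}). Table~\ref{tab:1} lists their consequences, and Table~\ref{tab:2} lists the spaces $\Sigma$ that yield solutions of type~I.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Case & Dependence on $r$ & Weyl type\\
\hline
${\det S_{ij}\neq0}$ & degenerate Kundt, (\ref{eq:deg}) & II or more special\\
${S_{ij}\neq0}$, ${g_{ui,rr}=0}$ & degenerate Kundt, (\ref{eq:deg}) & II or more special\\
${S_{ij}\neq0}$, ${\det S_{ij}=0}$ & free functions can occur, (\ref{eq:sol}) & I can occur\\
\hline
\end{tabular}
\caption{Restrictions on vacuum Kundt metrics.}\label{tab:1}
\end{center}
\end{table}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Theory & Dimension & Couplings & Space $\Sigma$\\
\hline
Gauss--Bonnet & ${D=8}$ & all & space of Lemma~\ref{lem:4}\\
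 & ${D\geq9}$ & ${\chi<\chi_{D-4}}$ & product of two space forms\\
 & odd ${D\geq9}$ & ${\chi\geq\frac{D-7}{D-3}}$ & line bundle over a complex space form\\
 & ${D=10}$ & ${\chi>\frac12}$ & squashed $\mathbb{CP}^3$\\
 & even ${D\geq12}$ & all & square of an admissible space\\
\hline
Lovelock, ${P\geq2}$ & ${D=4(h+1)\geq4P}$ & all & $h$ copies of a space of Lemma~\ref{lem:4}\\
\hline
\end{tabular}
\caption{The spaces $\Sigma$ in (\ref{eq:sol}), with ${\chi=2+8k\Lambda}$. Both signs of $k$ are allowed.}\label{tab:2}
\end{center}
\end{table}

\section{Conclusion}
We obtained the Lovelock field equations for Kundt metrics with arbitrary gyratonic terms. When $S_{ij}$ is invertible, the solutions are algebraically special and degenerate, as in Einstein's theory. Without this assumption both properties can fail, for all couplings: in every Gauss--Bonnet theory with ${D\geq8}$, and in every Lovelock theory of order ${P\geq2}$ with ${D\geq4P}$ divisible by four. This includes the ten-dimensional Gauss--Bonnet theory with ${\Lambda=0}$, where $\Sigma$ is a compact squashed $\mathbb{CP}^3$. By (\ref{eq:chi}), the Gauss--Bonnet solutions have curvature of order $1/k$, so they have no Einstein limit.

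We have not decided whether Kundt vacua of type~I exist for generic couplings when ${D=5,6,7}$. The dimensions not covered by Theorem~\ref{th:2} for ${P\geq3}$ also remain open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Besse, A. L., {\it Einstein Manifolds}, Springer, Berlin, 1987.

Coley, A., R. Milson, V. Pravda, and A. Pravdov\'a, Classification of the Weyl tensor in higher dimensions, {\it Class. Quantum Grav., 21}, L35, 2004.

Coley, A., S. Hervik, G. Papadopoulos, and N. Pelavas, Kundt spacetimes, {\it Class. Quantum Grav., 26}, 105016, 2009.

Hru\v{s}ka, O., and J. Podolsk\'y, Kundt spacetimes in the Gauss--Bonnet gravity, arXiv preprint, January 2018.

Lovelock, D., The Einstein tensor and its generalizations, {\it J. Math. Phys., 12}, 498, 1971.

Maeda, H., and N. Dadhich, Kaluza--Klein black hole with negatively curved extra dimensions in string generated gravity models, {\it Phys. Rev. D, 74}, 021501, 2006 (hep-th/0605031).

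Maeda, H., and N. Dadhich, Matter without matter: novel Kaluza--Klein spacetime in Einstein--Gauss--Bonnet gravity, {\it Phys. Rev. D, 75}, 044007, 2007 (hep-th/0611188).

Ortaggio, M., Lovelock vacua with a recurrent null vector field, {\it Phys. Rev. D, 97}, 044051, 2018 (arXiv:1708.02036).

Podolsk\'y, J., and R. \v{S}varc, Algebraic structure of Robinson--Trautman and Kundt geometries in arbitrary dimension, {\it Class. Quantum Grav., 32}, 015001, 2015.

Podolsk\'y, J., and M. \v{Z}ofka, General Kundt spacetimes in higher dimensions, {\it Class. Quantum Grav., 26}, 105008, 2009 (arXiv:0812.4928).

\v{S}varc, R., J. Podolsk\'y, and O. Hru\v{s}ka, Kundt spacetimes in the Einstein--Gauss--Bonnet theory, {\it Phys. Rev. D, 102}, 084012, 2020 (arXiv:2007.06648).

Wheeler, J. T., Symmetric solutions to the maximally Gauss--Bonnet extended Einstein equations, {\it Nucl. Phys. B, 273}, 732, 1986.
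\par\endgroup

\end{document}
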